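\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\title{Three moves are enough for undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A subtraction game is played with several heaps of matches and a fixed list of moves, each prescribing how many matches to take from each heap. Whoever cannot move loses. With two moves on the list, the positions won by the second player are described by finitely many linear inequalities and congruences. We prove that a third move already leads to undecidability: there is a single subtraction game with three moves for which no algorithm can tell whether a given two-dimensional quadrant of positions contains a second player win. Earlier undecidability results store a program in a long list of moves, some of which add matches. Here the program is drawn as a maze on the surface of a convex polyhedron, and the winner is determined by which color connects the three sides of a triangle, as in the board game Y. As a consequence we answer a question of Larsson and W\"astlund. If moves may increase the number of matches, then there is a game with seven moves in which the outcome of a given position is undecidable.
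\end{abstract}

\section{Introduction}

\subsection{A game with two moves}\label{S:two}
Put two heaps of matches on a table, and allow two moves: take one match from the first heap and two from the second, or take three from the first and one from the second. The players alternate, and the first one who cannot move loses. It does not take long to discover that, as long as the heaps are large, the player who is ahead stays ahead by answering each move with the other one.

To say this in general, let $\N=\{0,1,2,\dots\}$. An \emph{invariant game} on $d$ heaps is given by a finite set $\mathcal M\subset\Z^d$ of \emph{moves}. A move may be added to the current position $a\in\N^d$ if the sum is again in $\N^d$. We speak of a \emph{subtraction game} if all moves are nonzero and have no positive entry. Every position of a subtraction game is either a \emph{P-position}, won by the second player, or an \emph{N-position}, won by the first.

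Suppose that there are two moves, $-r$ and $-s$. Larsson, Saha and Yokoo \cite{LSY24} showed that $a$ and $a+r+s$ then have the same outcome. Indeed, if $a$ is a P-position, then both options $a+r$ and $a+s$ of $a+r+s$ are N-positions, so $a+r+s$ is a P-position. If $a$ is an N-position, say with $a-r$ a P-position, then by the first case $a+r+s$ has a move to the P-position $a+s$.

We may therefore subtract $r+s$ as many times as possible. From what remains, no play can use both moves, so we have a P-position exactly when each of $r$ and $s$ fits an even number of times. This description is a formula of Presburger arithmetic. Hence the set of P-positions is \emph{semilinear} \cite{GS66}, and every first-order question about it, in terms of addition and order, can be answered by an algorithm.

\subsection{Games of more than two moves}
At the other extreme, Larsson and W\"astlund \cite{LW13} proved that it is undecidable whether two invariant games have the same P-positions. Fink \cite{F12} proved that for games on $\N^3$ it is undecidable whether a given two-dimensional lattice of positions contains a P-position. Gurvich and Vyalyi \cite{GV21} found a game whose outcomes are EXP-complete to compute. In these constructions the rule of an automaton is written into the list of moves, which is therefore long, and some of the moves add matches.

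Short lists of pure subtractions have been expected to behave better. Gurvich and Vyalyi conjectured that the P-positions of every subtraction game form a semilinear set (see also \cite{PV26}). The experiments in \cite{LSY24} cast doubt on this in general, but led to the conjecture that three-move games on two heaps have regular outcomes. Jin \cite{J26} has confirmed the latter for one family of games.

We show that when the number of heaps is not restricted, undecidability begins immediately after the case of Section~\ref{S:two}.

\begin{Thm}\label{T:main}
There are a number $d$, a subtraction game on $d$ heaps with exactly three moves, and vectors $b,c\in\N^d$, with the following property. No algorithm, given a position $a$, decides whether the quadrant
\[
\{a+ib+jc: i,j\in\N\}
\]
contains a P-position.
\end{Thm}

The question is of the same kind as Fink's. It asks whether the simplest possible pattern, that the first player always wins, persists throughout a sector. Here the game and the directions of the sector are fixed, and only its corner varies. With two moves the question is decidable even if the game is part of the input, so the number three is best possible. In particular, the semilinearity conjecture fails already for three moves.

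For a game that always ends, the outcome of any one position can of course be computed. The last question in \cite{LW13} is whether this remains true when moves may increase the number of matches, an infinite play being a draw. Undecidability is known for some other kinds of games, such as robot games \cite{NPR16} and games whose rules are arbitrary Presburger formulas \cite{FFLG26}. Theorem~\ref{T:main} leads to an answer for invariant games.

\begin{Thm}\label{T:draw}
There is an invariant game with seven moves for which no algorithm decides whether a given position is a first player win or a draw.
\end{Thm}

Three moves leave no room for a program, so we put the program in the heaps. If we record how many times each move has been made, the game becomes a walk in $\Z^3$, and each heap confines the walk to a half-space. The winner is determined by the parity of the point where the walk gets stuck, so the surface of the resulting polyhedron is colored in two colors. We show that this coloring can be made to display a maze, and that the game is won by the color that gets through.

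Parfenov and Vyalyi \cite{PV26} studied the same walk with arbitrary prescribed winners on a plane, and proved a succinct version of that problem PP-hard. In our setting the coloring has to arise from the heaps alone.

In Section~\ref{S:digits} we describe an undecidable problem about digits, and in Section~\ref{S:maze} we turn it into a problem about mazes. In Section~\ref{S:paint} the mazes are painted on concave surfaces. Section~\ref{S:game} shows that a three-move game solves the maze, which proves Theorem~\ref{T:main}. Theorem~\ref{T:draw} is deduced in Section~\ref{S:draw}.

\section{Digit conditions}\label{S:digits}
Fix a base $B\ge2$. For a set $D\subseteq\{0,\dots,B-1\}$ and positive integers $\mu,\nu$, we write
\[
\mu\to_D\nu
\]
if the base $B$ expansion of $\nu$ consists of that of $\mu$ followed by zero or more digits from $D$. A \emph{system} in the variables $w\in\N^n$ is a finite list of conditions $\mu_j(w)\to_{D_j}\nu_j(w)$. Here $\mu_j$ and $\nu_j$ are affine functions with integer coefficients, and $1\le\mu_j(w)\le\nu_j(w)$ for all $w\in\N^n$.

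\subsection*{Example}
In base $2$, the condition $1\to_{\{0\}}w+1$ says that $w+1$ is a power of two. More generally, $s\to_{\{0\}}t$ says that $t=B^ks$ for some $k\ge0$. Pheidas \cite{P87} used this relation to prove undecidability results. Since we want very few variables, we combine it with the usual encoding of a computation as a string.

\begin{Lemma}\label{L:digits}
There is a system in three variables such that no algorithm decides, given $w_1$, whether there is a solution $(w_1,w_2,w_3)$.
\end{Lemma}

\begin{proof}
Fix a Turing machine with an undecidable halting problem \cite{T36}. We assume that it has a one-way infinite tape, never tries to move left of the first square, and does not start in its halting state.

A configuration on $W-1$ squares is written as a word of $W$ letters: a marker $\#$, followed by the contents of the squares, where the letter of the scanned square also records the state. A letter is \emph{final} if it records the halting state. We number the letters $1,\dots,K-1$ and denote the blank by $\square$. A head that steps off the right end simply disappears. When successive configurations are concatenated to a sequence $a_1a_2\cdots$, and $a_0=0$, we have
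\begin{equation}\label{E:rule}
a_{j+1+W}=f(a_j,a_{j+1},a_{j+2})\qquad(j\ge0)
\end{equation}
for a function $f\colon\{0,\dots,K-1\}^3\to\{1,\dots,K-1\}$ that does not depend on $W$.

Let $e$ be an initial configuration, up to the end of the input, and let $|e|$ be its length. The machine halts if and only if, for some $W>|e|$, a final letter occurs in the sequence that begins with $e\,\square^{W-|e|}$ and continues by \eqref{E:rule}.

Put $B=K^4$, and identify the digit $\alpha+\beta K+\gamma K^2+\delta K^3$ with the quadruple $(\alpha,\beta,\gamma,\delta)$. Let $D$ consist of the digits that satisfy:
\begin{itemize}
\item[(i)] if $\alpha=\beta=0$, then $\delta=\square$;
\item[(ii)] if $\beta\ne0$ and $\delta\ne0$, then $\delta=f(\alpha,\beta,\gamma)$;
\item[(iii)] if $\beta\ne0$ and $\gamma=0$, then $\beta$ is final.
\end{itemize}
With $e=1+w_1$, $s=e+w_2$ and $t=s+w_3$, our system is
\[
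e\to_{\{1,\dots,K-1\}}s,\qquad s\to_{\{0\}}t,\qquad K^3e\to_D(1+KB+K^2B^2)s+K^3t.
\]

Suppose that the base $B$ digits of $e$ spell an initial configuration. The first two conditions say that the digits $a_1\cdots a_N$ of $s$ form a word beginning with $e$, and that $t=B^ks$ for some $k\ge0$. Put $a_j=0$ for $j<1$ and for $j>N$. There are no carries in the last number of the system, so its digits, from the most significant, are
\[
q_j=(a_j,a_{j+1},a_{j+2},a_{j+k}),\qquad \min(-1,1-k)\le j\le N.
\]

The digits of $K^3e$ are $(0,0,0,a_i)$ for $1\le i\le|e|$, and $q_{-1}$ is not of this form. Hence the sequence $(q_j)$ begins with the digits of $K^3e$ exactly when $|e|-k\le-2$, that is, when $W=k-1$ exceeds $|e|$.

In that case the remaining digits are the $q_j$ with $j>|e|-k$. For these, (i) says that $a_{|e|+1}=\dots=a_W=\square$, (ii) says that \eqref{E:rule} holds as long as $j+1+W\le N$, and (iii) says that $a_N$ is final. So $w_2$ and $w_3$ can be chosen to satisfy the system if and only if the machine halts.
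\end{proof}

\section{Mazes}\label{S:maze}
We now color the \emph{cells} $(X,Y)\in\Z^2$ black and white. Two cells are \emph{neighbors} if they share a side, and they \emph{touch} if they share a side or a corner. Our colorings depend on $w\in\N^n$, but only in a simple way.

By a \emph{half-plane} we mean a set of cells of one of two kinds. A \emph{straight} half-plane is defined by an upper or a lower bound on $X$ or on $Y$. A \emph{ragged} half-plane has a \emph{direction} $(i,j)$, where $i$ and $j$ are nonzero and coprime. It is invariant under translation by $(2i,2j)$, and for some constant $C$ it contains $\{jX-iY\ge C\}$ and is contained in $\{jX-iY\ge-C\}$.

A \emph{piece} is an intersection of finitely many fixed half-planes, each translated by twice an integer vector that is an affine function of $w$. A piece can be painted in three ways:
\begin{itemize}
\item \emph{solid}: all its cells are black;
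\item \emph{in columns}: its cells with even $X$ are black, which is allowed if none of its straight half-planes bounds $Y$;
\item \emph{in rows}: its cells with even $Y$ are black, which is allowed if none of its straight half-planes bounds $X$.
\end{itemize}
A \emph{maze} is a finite list of painted pieces that are pairwise disjoint for every $w\in\N^n$. All cells that are not painted black are white. The goal of this section is the following.

\begin{Lemma}\label{L:maze}
For every system there are a maze and a positive integer-valued affine function $\rho(w)$ on $\N^n$ with the following properties. Among the cells with $\max(|X|,|Y|)\ge\rho$, exactly those with $Y=0$ are black. In the square $|X|,|Y|\le\rho$ there is
\begin{itemize}
\item[(a)] a chain of neighboring black cells from $(-\rho,0)$ to $(\rho,0)$, if $w$ is a solution;
\item[(b)] a chain of neighboring white cells from the top row to the bottom row, if $w$ is not a solution.
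\end{itemize}
\end{Lemma}

\subsection{A double spiral}
Consider one condition $\mu\to_D\nu$. The idea is to let a black path wind inwards, losing one digit in every half turn. Put
\[
\lambda(m)=\begin{cases}1-2\lfloor m/B\rfloor&\text{if }m\bmod B\in D,\\ 2-2\lfloor m/B\rfloor&\text{otherwise,}\end{cases}
\]
and define
\begin{align*}
\mathsf V&=\{2\mu\le X\le2\nu,\quad 2-2B(\lfloor X/2\rfloor+1)\le Y\le X\},\\
\mathsf H&=\{2B\mu\le Y\le2\nu,\quad \lambda(\lfloor Y/2\rfloor)\le X\le Y-1\}.
\end{align*}
These are pieces, whose ragged half-planes have directions $\pm(1,1)$ and $\pm(1,-B)$. We paint $\mathsf V$ and $-\mathsf V$ in columns, and $\mathsf H$ and $-\mathsf H$ in rows. We also add a solid \emph{bridge} $\{|X|\le2\mu-1,\ Y=0\}$. See Figure~\ref{F:spiral}.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.16]
\foreach \r in {0,180}{
\begin{scope}[rotate=\r]
\foreach \k in {1,2,3,4} \fill (2*\k-0.5,-4*\k-2.5) rectangle (2*\k+0.5,2*\k+0.5);
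\fill (-1.5,3.5) rectangle (3.5,4.5);
\fill (-0.5,5.5) rectangle (5.5,6.5);
\fill (-3.5,7.5) rectangle (7.5,8.5);
\fill (-1.5,-0.5) rectangle (1.5,0.5);
\fill (8.5,-0.5) rectangle (15,0.5);
\end{scope}}
\begin{scope}[xshift=40cm]
\foreach \r in {0,180}{
\begin{scope}[rotate=\r]
\foreach \k in {1,2,3} \fill (2*\k-0.5,-4*\k-2.5) rectangle (2*\k+0.5,2*\k+0.5);
\fill (-1.5,3.5) rectangle (3.5,4.5);
\fill (-0.5,5.5) rectangle (5.5,6.5);
\fill (-1.5,-0.5) rectangle (1.5,0.5);
\fill (6.5,-0.5) rectangle (15,0.5);
\end{scope}}
\end{scope}
\end{tikzpicture}
\end{center}
\caption{The double spiral for $B=2$, $D=\{0\}$ and $\mu=1$, with a lead attached on each side. Black gets through when $\nu=4$ (left), but not when $\nu=3$ (right).}
\label{F:spiral}
\end{figure}

The five pieces are disjoint. Up to symmetry, the only case that needs a computation is that of $\mathsf H$ and $-\mathsf V$. Let $(X,Y)\in\mathsf H$ with $X<0$, and put $m=\lfloor Y/2\rfloor$. Then $\lfloor-X/2\rfloor+1\le\lfloor m/B\rfloor$. Membership in $-\mathsf V$ would therefore require $Y\le2m-2$, which is false.

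Apart from the bridge, the black cells form the segments $\pm v_k$ and $\pm h_m$, where
\begin{align*}
v_k&=\{2k\}\times[\,2-2B(k+1),\,2k\,]&&(\mu\le k\le\nu),\\
h_m&=[\,\lambda(m),\,2m-1\,]\times\{2m\}&&(B\mu\le m\le\nu).
\end{align*}
Let us list the contacts between them.
\begin{itemize}
\item Distinct parallel segments do not touch, and the bridge touches only $v_\mu$ and $-v_\mu$.
\item The segment $h_m$ touches $v_k$ exactly when $2m-1\le2k\le2m$, that is, when $k=m$.
\item The segment $h_m$ touches $-v_k$ exactly when $2m\le2B(k+1)-1$ and $-2k\ge\lambda(m)-1$. The first inequality says that $k\ge\lfloor m/B\rfloor$. Together they say that $k=\lfloor m/B\rfloor$ and $m\bmod B\in D$.
\end{itemize}
The contacts of $-h_m$ follow by symmetry. In every case of contact, the two segments contain neighboring cells.

Without the bridge, the columns therefore form a forest. The column $\pm v_m$ is joined to the parent $\mp v_{\lfloor m/B\rfloor}$ if $m\ge B\mu$ and the last digit of $m$ is in $D$, and otherwise it is a root. The roots of $v_\nu$ and $-v_\nu$ are mirror images of each other, so they are distinct. They are the two columns $\pm v_\mu$ exactly when $\mu\to_D\nu$. The bridge joins these two roots and nothing else.

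Thus if $\mu\to_D\nu$, then $v_\nu$ and $-v_\nu$ are joined by a chain of neighboring black cells. Otherwise they are not even joined by a chain of touching black cells.

\subsection{Spirals in series}
Suppose that the system has $J$ conditions, and put $\Lambda=2+\sum_j\nu_j$. Place the spiral of the $j$th condition with its center at $(4j\Lambda,0)$. It lies in the strip $|X-4j\Lambda|\le2\nu_j$, and different strips do not touch. Paint the part of the row $Y=0$ that is outside the strips solid. These \emph{leads} touch only the two outermost columns of each spiral, and are neighbors of them. All the spirals lie strictly inside the square given by $\rho=(4J+2B+2)\Lambda$.

If $w$ is a solution, we can pass through one spiral after another, which gives (a). If not, then no chain of touching black cells joins the left and right sides of the square. Now we use the standard duality for the square grid, see \cite[Chapter~2]{K82}. In any coloring of a rectangle, either the left and right sides are joined by a chain of touching black cells, or the top and bottom are joined by a chain of neighboring white cells. This gives (b), and proves Lemma~\ref{L:maze}.

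\section{Painting a maze on a concave surface}\label{S:paint}
A concave function looks too rigid to display a maze, but we shall only see its values modulo $2$. We subdivide the cells into \emph{pixels} $(x,y)\in\Z^2$. Given integers $p$ and $q$, the pixel $(x,y)$ belongs to the cell
\[
(X,Y)=\left(\Big\lfloor\frac{2x}p+\frac12\Big\rfloor,\ \Big\lfloor\frac{2y}q+\frac12\Big\rfloor\right),
\]
and has the color of that cell.

\begin{Lemma}\label{L:paint}
For every maze there are integers $p,q>100$ and affine functions $G_1,\dots,G_d$ of $(x,y,w)$, with rational coefficients, such that $G=\min_kG_k$ has the following property. For all $w\in\N^n$, the pixel $(x,y)$ is black if and only if $\lfloor G(x,y,w)\rfloor$ is odd.
\end{Lemma}

\begin{proof}
All functions are considered at integer points, and $\equiv$ means that the difference is an even integer. Call a function of $(x,y,w)$ \emph{realizable} if it is congruent to the minimum of finitely many affine functions with rational coefficients. A sum of such minima is again such a minimum. Moreover $-\Phi\equiv(2N-1)\Phi$ if $N$ is a common denominator of the values of $\Phi$. So integer combinations of realizable functions are realizable.

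Let $p$ and $q$ be distinct primes, larger than $100$ and than all $|i|$ and $|j|$ occurring in the directions of the ragged half-planes. To a piece we assign the function
\[
\ell=1,\qquad \ell=\frac{2x}p+\frac32\qquad\text{or}\qquad\ell=\frac{2y}q+\frac32,
\]
according as it is painted solid, in columns or in rows. Within the piece, $\lfloor\ell\rfloor$ is odd exactly at the black pixels. It is enough to show that the function equal to $\ell$ on the piece and to $0$ elsewhere is realizable. Since the pieces are disjoint, we can then take the sum over all of them.

Consider one of the half-planes of the piece, before translation, as a set $\Sigma$ of pixels. There is a primitive vector $\tau\in\Z^2$ such that translation by $\tau$ preserves both $\Sigma$ and $\ell$ modulo $2$. For a straight half-plane we take $(0,1)$ or $(1,0)$; this is where the restrictions on painting are used. For a ragged one we take $\tau=(pi,qj)$, which is primitive by the choice of $p$ and $q$.

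Let $\eta\colon\Z^2\to\Z$ be a surjective linear map with kernel $\Z\tau$. Then $\Sigma=\{\eta\in E\}$ for some $E\subseteq\Z$, and
\begin{equation}\label{E:cong}
\ell\equiv\theta\eta+\kappa
\end{equation}
for some rational constants $\theta$ and $\kappa$. Since $\Sigma$ lies between two ordinary half-planes parallel to $\tau$, the set $E$ differs from a half-line in finitely many points.

The translation belonging to $w$ moves the pixels by a vector in $p\Z\times q\Z$ that is affine in $w$, and this does not change $\ell$ modulo $2$. So the translated half-plane is again $\{\eta\in E\}$, where $\eta$ is now an integer-valued affine function of $(x,y,w)$, and \eqref{E:cong} still holds.

The indicator function of $E$ is an integer combination of the constant $1$ and indicator functions of half-lines $[k,\infty)$. Multiplying out over the half-planes of the piece, we are left with functions of the form
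\[
\Phi=\begin{cases}\ell&\text{if }\eta_1\ge0,\dots,\eta_m\ge0,\\0&\text{otherwise,}\end{cases}
\]
where each $\eta_k$ is an integer-valued affine function that satisfies a congruence of the form \eqref{E:cong}. By these congruences we can choose rational numbers $\theta_k\ge2$ and $0\le\kappa_k<2$ such that
\[
\ell_k=\ell+\theta_k\eta_k+\kappa_k\equiv0.
\]
We have $\ell_k\ge\ell$ if $\eta_k\ge0$, and $\ell_k<\ell$ if $\eta_k\le-1$. Hence $\min(\ell,\ell_1,\dots,\ell_m)$ equals $\ell$ when all the $\eta_k$ are nonnegative, and is an even integer otherwise. This minimum is congruent to $\Phi$.
\end{proof}

\section{Emulating a maze by a game with three moves}\label{S:game}
The next lemma is the last step towards Theorem~\ref{T:main}. Its second part is needed only in Section~\ref{S:draw}.

\begin{Lemma}\label{L:game}
For every system in $n$ variables there are a subtraction game with at most three moves and an affine map $\pi\colon\N^n\to\N^d$, such that $\pi(w)$ is a P-position if and only if $w$ is a solution.

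Moreover there is a constant $Q$ such that, from every $\pi(w)$, the winner has a winning strategy under which the number of uses of any one move never exceeds that of the other two together by more than $Q$.
\end{Lemma}

Take the maze of Lemma~\ref{L:maze} and the functions $G_1,\dots,G_d$ of Lemma~\ref{L:paint}. Distances between pixels are measured in the maximum norm.

\subsection{The board}
Choose an integer $L\ge1$ such that each $G_k$ changes by at most $L$ between pixels at distance $1$. The same then holds for $\lfloor G\rfloor$. Choose an odd integer $M\ge10L$. These constants do not depend on $w$. For a given $w$, put
\[
H(x,y)=\lfloor G(x,y,w)\rfloor-M(2x+y),\qquad \Omega=\{(x,y,z)\in\Z^3:z\le H(x,y)\}.
\]
The players take turns moving a token in $\Omega$ by one of the steps
\[
m_1=(0,0,1),\qquad m_2=(0,1,0),\qquad m_3=(1,-1,0).
\]

This is a subtraction game. Let $\Delta$ be a common denominator of all coefficients of the $G_k$. When the token is at $(x,y,z)$, let the $k$th heap contain
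\begin{equation}\label{E:heaps}
\Delta\big(G_k(x,y,w)-M(2x+y)-z\big)
\end{equation}
matches. All these numbers are nonnegative exactly when the token is in $\Omega$. Each step changes them by a vector that depends neither on the position nor on $w$, and all its entries are negative because $M>L$. In particular, subtracting a step from a point of $\Omega$ gives a point of $\Omega$.

The \emph{depth} of a point is $H(x,y)-z$. The step $m_1$ reduces it by $1$, and the other two reduce it by more than $M/2$. So the game ends exactly when the depth is $0$, and there is one terminal point above each pixel.

Call a point black if $y+z$ is odd, and white otherwise. Every step changes the color. Since $M$ is odd, $y+H(x,y)$ has the parity of $\lfloor G\rfloor$, so each terminal point has the color of its pixel. \emph{The second player wins a play if and only if it ends above a pixel that has the color of the starting point.}

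\subsection{The game of Y}\label{S:Y}
Call a point of $\Omega$ \emph{safe} if its depth is at most $4M$ and every play from it ends at a point of its own color. Consider the three sums of two different steps,
\begin{gather*}
g_1=m_2+m_3=(1,0,0),\qquad g_2=m_1+m_3=(1,-1,1),\\
g_3=m_1+m_2=(0,1,1).
\end{gather*}
The \emph{good} points form the smallest set that contains the safe points, and contains $v$ whenever it contains at least two of $v+g_1$, $v+g_2$ and $v+g_3$. All good points lie in $\Omega$.

A good point is a P-position. If $v$ is good but not safe, then two of the points $v+g_k$ are good. Whichever step $m_i$ the first player takes, one of these two has the form $v+m_i+m_j$ with $j\ne i$, and the second player moves there. The depth decreases, so a safe point is eventually reached.

In the board game Y, the aim is to connect the three sides of a triangle. Schensted observed that the winner of a filled board is preserved if each small triangle of cells is replaced by its majority color, see \cite{ST75}. We need a version of his reduction in which the connected set may spread over several levels. Call two points \emph{adjacent} if they differ by $\pm g_i$ or by $g_i-g_j$ with $i\ne j$.

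\begin{Lemma}\label{L:Y}
Let $O$ be a point, and let $C=\{O+u_1g_1+u_2g_2+u_3g_3:u_i\in\N\}$. If a finite connected set of good points in $C$ meets each of the three faces $u_i=0$, then $O$ is good.
\end{Lemma}

\begin{proof}
Let $S$ be such a set, and let $t$ be the largest \emph{level} $u_1+u_2+u_3$ that occurs in it. We use induction on $t$. If $S$ is a single point, and in particular if $t=0$, then $S=\{O\}$.

Otherwise, consider each adjacent pair $v,v'\in S$ of level $t$, say with $v-v'=g_i-g_j$. The point $v-g_i=v'-g_j$ lies in $C$, and it is good because $v$ and $v'$ are. Add all these points to $S$, and delete the points of level $t$. Call the result $S'$.

For a deleted point $v$, let $S'(v)$ be the set of points of $S'$ of the form $v-g_i$. It is nonempty, since $v$ was adjacent to some point of $S$. Its elements are mutually adjacent, and they include all points of level $t-1$ in $S$ that are adjacent to $v$. Every added point belongs to some $S'(v)$, and the sets $S'(v)$ and $S'(v')$ meet when $v$ and $v'$ are adjacent. Hence $S'$ is connected. If $v$ lies on a face, then so does $S'(v)$. So $S'$ satisfies the hypothesis with a smaller $t$.
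\end{proof}

\subsection{Lifting a path to the board}\label{S:lift}
Call a pixel \emph{interior} if all pixels within distance $10$ of it have the same color. Let $\xi$ and $\xi'$ be interior pixels, where $\xi'=\xi+(1,0)$ or $\xi'=\xi+(0,1)$. They have the same color, and $0<H(\xi)-H(\xi')\le2M+L$. We join the terminal points above them by a chain of adjacent safe points.

Start at the terminal point above $\xi$, and descend two units at a time through
\[
(x,y,z),\quad(x,y-1,z-1),\quad(x,y,z-2).
\]
The two differences are $-g_3$ and $g_1-g_2$. If $\xi'=\xi+(1,0)$, stop at height $H(\xi')$ and add $g_1$. If $\xi'=\xi+(0,1)$, stop at height $H(\xi')-1$ and add $g_3$. In both cases the stopping height has the right parity, because the two terminal points have the same color.

All points of the chain have that color. They lie above $\xi$, $\xi'$ or $\xi-(0,1)$, at heights between $H(\xi')-1$ and $H(\xi)$. They belong to $\Omega$, and their depth is at most $3M+2L+1\le4M$. A play from one of them contains at most seven steps $m_2$ or $m_3$, so it ends within distance $8$ of $\xi$. The points are therefore safe.

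By concatenating such chains, we can \emph{lift} every path of interior pixels with horizontal and vertical unit steps.

\subsection{Reaching the three faces}
Let the \emph{winning color} be black if $w$ is a solution, and white otherwise. Put $R=\max(p,q)\rho(w)$. We claim that among the interior pixels of the winning color there is a path in the square $|x|,|y|\le R$ with three horizontal rays attached to it: one going left, one going right at a height $y\ge10$, and one going right at a height $y\le-10$.

Since $p,q>100$, the straight path between the centers $(\lfloor pX/2\rfloor,\lfloor qY/2\rfloor)$ of two neighboring cells of the same color consists of interior pixels. So the chain of cells in Lemma~\ref{L:maze} gives a path of interior pixels.

If the winning color is white, we attach two rays along the center line of the white row $Y=\rho$, one in each direction, and a ray going right along that of the row $Y=-\rho$. If it is black, we attach a ray going left from the center of the cell $(-\rho,0)$. From the center of $(\rho,0)$ we extend the path $10$ pixels up and then $20$ pixels down, and attach rays going right at $y=\pm10$. These pixels are interior because the row $Y=0$ contains all pixels with $|y|\le25$. This proves the claim.

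Lift the path and the three rays. Choose an affine function $T(w)$ with integer coefficients such that $T\ge R+1$, and $T\ge|H|+1$ throughout the square $|x|,|y|\le R$. This is possible because $R$ is affine in $w$ and $G$ is the minimum of finitely many affine functions. Since $H$ decreases as $x$ increases, the lifted points satisfy
\begin{center}
\begin{tabular}{ll}
$|x|,|y|,|z|\le T$ & above the path,\\
$|y|\le T$, \ $z\ge-T$, \ $x\to-\infty$ & along the left ray,\\
$|y|\le T$, \ $z\le T$, \ $x\ge-T$, \ $z\to-\infty$ & along the right rays.
\end{tabular}
\end{center}

Put $Z=4T+1$. The point $O_0=(-Z,0,-Z)$ is black, and $O_1=O_0+m_1$ is white. Let $O_\varepsilon$ be the one that has the winning color. Every lifted point can be written as $O_\varepsilon+u_1g_1+u_2g_2+u_3g_3$, with integers $u_i$ given by
\begin{align*}
2u_1&=2x+y-z+Z+\varepsilon,\\
2u_2&=z-y+Z-\varepsilon,\\
2u_3&=z+y+Z-\varepsilon.
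\end{align*}
Above the path, all three are positive. Along the left ray, $u_2$ and $u_3$ stay positive while $u_1\to-\infty$. Along the right rays, $u_1$ stays positive while $u_2,u_3\to-\infty$. Here $u_3-u_2=y$ is positive on one ray and negative on the other.

Adjacent points differ by at most $1$ in each $u_i$. So if we cut each lifted ray at its first point with a vanishing coordinate, we obtain a finite connected set of safe points in the cone at $O_\varepsilon$ that meets all three faces. By Lemma~\ref{L:Y}, the point $O_\varepsilon$ is good.

In both cases $O_0\in\Omega$. If $w$ is a solution, then $O_0$ is a P-position. If not, the first player wins from $O_0$ by moving to $O_1$. We let $\pi(w)$ be the vector \eqref{E:heaps} of heap sizes at $O_0$, which is affine in $w$.

A play under the winner's strategy from Section~\ref{S:Y} consists of at most one initial step, then a number of pairs of two different steps, and finally at most $4M$ steps from a safe point. So we can take $Q=4M+1$. This proves Lemma~\ref{L:game}.

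\subsection{Proof of Theorem~\ref{T:main}}
Apply Lemma~\ref{L:game} to the system of Lemma~\ref{L:digits}. The map $\pi$ is affine and nonnegative on $\N^3$, so
\[
\pi(w_1,w_2,w_3)=\pi(w_1,0,0)+w_2b+w_3c
\]
for fixed vectors $b,c\in\N^d$. The quadrant with corner $a=\pi(w_1,0,0)$ contains a P-position if and only if the system has a solution with first coordinate $w_1$, and this is undecidable. By Section~\ref{S:two}, the game cannot have fewer than three moves. \qed

\section{Games that need not end}\label{S:draw}
To prove Theorem~\ref{T:draw}, we let the first player choose a position in the quadrant before the three-move game begins. Let $r_1,r_2,r_3$ be the moves of the game just constructed, and let $Q$ be its constant from Lemma~\ref{L:game}.

We add five heaps. Two \emph{control} heaps hold at most one match between them, in the manner of the gadget in \cite{LW13}. Three \emph{ignition} heaps keep the original moves switched off until the choice is complete. The seven moves are:
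\begin{center}
\begin{tabular}{lccc}
 & original heaps & ignition & control\\ \hline
play 1 & $r_1$ & $(-1,1,1)$ & $(0,0)$\\
play 2 & $r_2$ & $(1,-1,1)$ & $(0,0)$\\
play 3 & $r_3$ & $(1,1,-1)$ & $(0,0)$\\
add $b$ & $b$ & $(0,0,0)$ & $(-1,1)$\\
add $c$ & $c$ & $(0,0,0)$ & $(-1,1)$\\
reply & $0$ & $(0,0,0)$ & $(1,-1)$\\
start & $0$ & $(Q,Q,Q)$ & $(-1,0)$
\end{tabular}
\end{center}
The game begins with $a=\pi(w_1,0,0)$ in the original heaps, empty ignition heaps, and $(1,0)$ in the control heaps.

As long as the ignition heaps are empty, the first three moves are illegal. The first player can add $b$, add $c$ or start, and after each addition the second player is forced to reply. If she starts after adding $b$ exactly $i$ times and $c$ exactly $j$ times, the control heaps are empty for good. Only the first three moves remain, and her opponent is to move from $a+ib+jc$.

From then on, the $k$th ignition heap contains $Q$ matches, minus the number of uses of $r_k$, plus the number of uses of the other two moves. By Lemma~\ref{L:game}, the winner of the three-move game has a strategy under which these numbers never become negative. The ignition heaps give the loser no new options, so the winner is the same as before.

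Hence the first player wins if the quadrant contains a P-position. If it does not, she loses whenever she starts, but she can draw by adding $b$ forever. Which of the two cases occurs is undecidable, and Theorem~\ref{T:draw} follows. \qed

\section{Conclusion and questions}
For subtraction games, the boundary between the semilinear and the undecidable runs between two moves and three. Lemma~\ref{L:game} also produces concrete irregular behavior. For the example in Section~\ref{S:digits} it gives a three-move game and an arithmetic progression of positions $a+wb$, in which the P-positions occur exactly when $w+1$ is a power of two. In the game of Theorem~\ref{T:main}, no computable function of the corner of a quadrant bounds how far one may have to search for its first P-position.

Our games have a large number of heaps, and we have made no attempt to reduce it. The conjecture of \cite{LSY24} on three moves and two heaps remains open. What is the smallest number of heaps for which three moves can give a set of P-positions that is not semilinear?

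Is it decidable whether two games with three moves have the same P-positions? Our argument does not settle this, since it gives no control over positions outside the image of $\pi$.

Can the quadrant in Theorem~\ref{T:main} be replaced by a single arithmetic progression? And can the seven moves in Theorem~\ref{T:draw} be reduced to three?

\begin{thebibliography}{FFLG26}

\bibitem[FFLG26]{FFLG26} S.\ Feng, L.\ Fang, J.\ Luo and Q.\ Guan, Decidability and undecidability results for LIA-definable impartial combinatorial games, arXiv:2606.25276 (2026).

\bibitem[F12]{F12} A.\ Fink, Lattice games without rational strategies, \emph{J. Combin. Theory Ser. A} {\bf 119} (2012), 450--459.

\bibitem[GS66]{GS66} S.\ Ginsburg and E.\ H.\ Spanier, Semigroups, Presburger formulas, and languages, \emph{Pacific J. Math.} {\bf 16} (1966), 285--296.

\bibitem[GV21]{GV21} V.\ Gurvich and M.\ Vyalyi, On computational hardness of multidimensional subtraction games, \emph{Algorithms} {\bf 14} (2021); arXiv:2001.03962.

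\bibitem[J26]{J26} J.\ Jin, Presburger definability of losing positions in a family of two-heap subtraction games, arXiv:2612.10523 (2026).

\bibitem[K82]{K82} H.\ Kesten, \emph{Percolation Theory for Mathematicians}, Birkh\"auser, Boston (1982).

\bibitem[LSY24]{LSY24} U.\ Larsson, I.\ Saha and M.\ Yokoo, Subtraction games in more than one dimension, \emph{Theoret. Comput. Sci.} {\bf 1016} (2024), 114775.

\bibitem[LW13]{LW13} U.\ Larsson and J.\ W\"astlund, From heaps of matches to the limits of computability, \emph{Electron. J. Combin.} {\bf 20} (2013); arXiv:1202.0664.

\bibitem[NPR16]{NPR16} R.\ Niskanen, I.\ Potapov and J.\ Reichert, Undecidability of two-dimensional robot games, arXiv:1604.08779 (2016).

\bibitem[PV26]{PV26} A.\ Parfenov and M.\ Vyalyi, On the complexity of recurrence evaluation, arXiv:2606.01175 (2026).

\bibitem[P87]{P87} T.\ Pheidas, An undecidability result for power series rings of positive characteristic, \emph{Proc. Amer. Math. Soc.} {\bf 99} (1987), 364--366.

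\bibitem[ST75]{ST75} C.\ Schensted and C.\ Titus, \emph{Mudcrack Y and Poly-Y}, Neo Press (1975).

\bibitem[T36]{T36} A.\ M.\ Turing, On computable numbers, with an application to the Entscheidungsproblem, \emph{Proc. London Math. Soc.} (2) {\bf 42} (1936--37), 230--265.

\end{thebibliography}
\end{document}
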